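\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,cite}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Exactly thermal Hawking radiation]{Exactly thermal Hawking radiation and a sum rule for the surface gravity in the Hard Core Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A one-dimensional Hard Core Bose (HCB) gas flowing against an obstacle can develop a sonic horizon, whose radiation has so far been found thermal only in the limit of an infinitely smooth obstacle. We show that this limit is not needed. For every positive temperature and chemical potential we construct a short-range barrier, unique among the symmetric barriers without bound states, for which the spectrum emitted after a quench is exactly thermal in the whole energy window that a barrier can affect. We also prove a sum rule, valid for symmetric barriers of any width, which gives the surface gravity of a horizon at the center of the barrier as an integral over the emitted spectrum. For a thermal spectrum it fixes in closed form the ratio between the Hawking temperature and the temperature of the radiation. This ratio tends to one exponentially fast as the edges of the window move away from the chemical potential.
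\end{abstract}

\maketitle

\section{Introduction}
Hawking's prediction \cite{hawking} consists of two statements: a black hole emits thermal radiation, and the temperature of this radiation is set by the surface gravity $\kappa$ of the horizon, $k_BT_H=\hbar\kappa/2\pi$. Neither can be tested in astrophysics. Unruh observed that both should apply to sound in a fluid which turns supersonic \cite{unruh}, and they have since been probed in Bose-Einstein condensates \cite{steinhauer}. A real fluid, however, is dispersive, so that both statements become approximations. Their accuracy is usually assessed by asymptotic or numerical studies of the linearized wave equation \cite{finazzi,isoard,delporro}.

The one-dimensional Hard Core Bose (HCB) gas makes it possible to test them on an exact many-body state. Parola, Tettamanti and Cacciatori \cite{epl,tcp} determined the stationary state that a uniform flow reaches after an obstacle is switched on. For a barrier proportional to $\cosh^{-2}\alpha x$ they showed that the upstream distribution tends to a thermal one, at the Hawking temperature, as $\alpha\to0$. It is not thermal at any finite $\alpha$, nor for the steps they examined. They concluded that thermal emission requires an extremely smooth obstacle, a conclusion restated in Ref.~\cite{formation}.

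We study the same gas and the same quench, with the same definitions of thermality and of the horizon, and we obtain three results.

$i)$ For all $T,\mu>0$ there is a short-range barrier whose emitted spectrum is \emph{exactly} thermal, with temperature $T$ and chemical potential $\mu$. It is unique among symmetric barriers without bound states (Section \ref{sec:barrier}). The ratio $T/\mu$, which plays the role of $\alpha$, is arbitrary.

$ii)$ For every symmetric barrier without bound states, the gradient of the sound velocity at the center is an explicit integral over the scattering data, Eq.~(\ref{sumrule}). For a horizon at the center this is an exact form of Hawking's second statement, which holds whether or not the spectrum is thermal. For a thermal spectrum it gives $T_H/T$ in closed form, Eq.~(\ref{ratio}).

$iii)$ At low temperature the central part of the thermal barrier is exponentially close to a parabola. The exact flow has a single horizon there, with $T_H=T[1+O(T^2)]$, and no tuning of the initial velocity is required (Section \ref{sec:semi}).

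The closest earlier work besides Refs.~\cite{epl,tcp} is that of Giovanazzi \cite{giovanazzi}, who recognized Kemble's reflection probability \cite{kemble} for a very smooth barrier as a Fermi function at the Hawking temperature. Kemble's formula is exact for the inverted parabola, which has become a standard model of a horizon \cite{barton,subramanyan}. That potential is unbounded below, so it leaves no region where the gas can flow uniformly. Inverse scattering has been used to design electron filters with a preset reflectance \cite{bessis}. Our construction adapts the arguments of Ref.~\cite{dt} to scattering data which are discontinuous at threshold. The use of the phase of the Green function is borrowed from Refs.~\cite{xi}, and the sum rule is related to the nonlocal conserved current of Ref.~\cite{kalozoumis}.

\section{Hard Core Bose gas}
\subsection{Bose-Fermi mapping}
We set $\hbar=2m=k_B=1$. By Girardeau's mapping \cite{girardeau}, the density $\rho$, the particle current $j$ and all density correlations of the HCB gas are those of free spinless fermions with one-body Hamiltonian $H=-\partial_x^2+V(x)$. As in Ref.~\cite{tcp}, the local sound and flow velocities are
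\begin{equation}
c=2\pi\rho,\qquad v=j/\rho .
\end{equation}
The gas flows to the left. A (black-hole) horizon is a point $x_H$ where $c+v$ vanishes with positive slope $\kappa$. Since $j$ is constant in a stationary state, $\kappa=2c'(x_H)$ and
\begin{equation}
T_H=\frac{\kappa}{2\pi}=\frac{c'(x_H)}{\pi}.
\label{TH}
\end{equation}

\subsection{Scattering states}
We call $V$ \emph{admissible} if it is real, even, continuous, bounded and integrable, and $H$ has no eigenvalues. The standard facts on such operators used below can be found in Refs.~\cite{yafaev,teschl}.

Let $\psi(k,x)$ be the Jost solution of $H\psi=k^2\psi$, which behaves as $e^{ikx}$ for $x\to+\infty$. It is analytic for $\im k>0$ and continuous up to real $k\neq0$. The reflection and transmission amplitudes are defined by
\begin{equation}
\tau(k)\,\psi(k,-x)=\psi(-k,x)+r(k)\,\psi(k,x).
\label{scatt}
\end{equation}
For $k>0$ the normalized state incident from the left is $\phi_k(x)=\tau(k)\psi(k,x)/\sqrt{2\pi}$, and the one incident from the right is $\phi_{-k}(x)=\phi_k(-x)$.

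We introduce
\begin{equation}
w(z)=-\psi'(k,0)/\psi(k,0),\qquad z=k^2,
\end{equation}
which is minus the Weyl function of the half line. It is analytic off $[0,\infty)$ and positive on the negative axis. It has $\im w<0$ for $\im z>0$, and $w\sim\sqrt{-z}$ at infinity. For $E=k^2>0$, current conservation gives $\im w(E+i0)=-k/|\psi(k,0)|^2$, so we can write
\begin{equation}
w(E+i0)=|w|\,e^{-i\theta(E)},\qquad 0<\theta<\pi ,
\end{equation}
with $\theta$ continuous. Equation (\ref{scatt}) and its derivative at $x=0$ give $\tau-r=\overline{\psi(k,0)}/\psi(k,0)$ and $\tau+r=-e^{2i\theta}(\tau-r)$. Therefore
\begin{equation}
\frac r\tau=-i\cot\theta,\qquad |\tau|=\sin\theta,\qquad f(E)\equiv|r|^2=\cos^2\theta .
\label{angle}
\end{equation}

Let $C(z,x)$ and $S(z,x)$ be the even and odd solutions at energy $z$, with $C(z,0)=S'(z,0)=1$. The solutions which decay at $\pm\infty$, normalized to unit Wronskian, and the diagonal Green function $G=\langle x|(H-z)^{-1}|x\rangle$ are
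\begin{equation}
u_\pm=\frac{C\mp wS}{\sqrt{2w}},\qquad G(z,x)=u_+u_-=\frac12\Big(\frac{C^2}{w}-wS^2\Big).
\label{green}
\end{equation}
Using $|\psi(k,0)|^2=k/(|w|\sin\theta)$ we find, at $z=E+i0$,
\begin{equation}
2\pi|\phi_{\pm k}|^2\,dk=\sin\theta\,|u_\pm|^2\,dE=\big[\im G\mp\sin\theta\cos\theta\;CS\big]\,dE .
\label{local}
\end{equation}

The angle $\theta$ determines the potential. Indeed, $\arg w$ is a bounded harmonic function in the upper half plane, with boundary values $0$ for $E<0$ and $-\theta$ for $E>0$. If $\pi/2-\theta$ is integrable, it follows that
\begin{equation}
w(z)=\sqrt{-z}\,\exp\Big[\frac1\pi\int_0^\infty\frac{\pi/2-\theta(E)}{E-z}\,dE\Big],
\label{exprep}
\end{equation}
and $w$ determines $V$ by the Borg-Marchenko theorem \cite{teschl}. Moreover, by Eq.~(\ref{green}), $\arg G$ lies between $\theta$ and $\pi-\theta$, and equals $\theta$ at $x=0$. Representing $1/2G$ as in Eq.~(\ref{exprep}), and comparing with the expansion $2\sqrt{-z}\,G=1+V(x)/2z+o(1/z)$ for $z\to-\infty$, gives the trace formula of Refs.~\cite{xi}:
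\begin{equation}
V(x)=\frac2\pi\int_0^\infty\Big[\frac\pi2-\arg G(E+i0,x)\Big]dE .
\label{trace}
\end{equation}

\section{Quench dynamics}
\subsection{Stationary state}
Initially the fermions fill the plane waves with $-k_+<k<k_-$, where $k_\pm=k_F\pm k_0$ and $0<k_0\le k_F$. We put $E_\pm=k_\pm^2$. An admissible potential is switched on at $t=0$. As $t\to\infty$, the density, its gradient, the current and the density correlations converge to those of the state in which the $\phi_k$ with $-k_+<k<k_-$ are filled. This is the stationary state of Ref.~\cite{tcp}. Appendix \ref{app:time} gives a proof which covers the slowly decaying potentials needed here.

Far upstream, $x\to+\infty$, this state is a uniform Fermi gas with occupation numbers
\begin{equation}
n(k)=\begin{cases}1&-k_+<k<k_-\\ f(k^2)&k_-<k<k_+\\ 0&\text{otherwise.}\end{cases}
\label{upstream}
\end{equation}
The barrier thus affects only the \emph{window} $E_-<E<E_+$. For $k_0=k_F$ the window contains all the outgoing particles. Following Refs.~\cite{giovanazzi,tcp}, we call the radiation thermal if $f$ is a Fermi-Dirac function of the energy there.

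Integrating Eq.~(\ref{local}) over the filled states gives the exact profiles
\begin{align}
c(x)&=N(E_+,x)+N(E_-,x)+\int_{E_-}^{E_+}\sin\theta\cos\theta\;C(E,x)S(E,x)\,dE,\label{profile}\\
v(x)&=-\frac{J}{c(x)},\qquad J=\int_{E_-}^{E_+}(1-f)\,dE,
\end{align}
where $N(E,x)=\int_0^E\im G(E'+i0,x)\,dE'$. The flow is subsonic where $c^2>J$ and supersonic where $c^2<J$. At infinity,
\begin{equation}
c(\pm\infty)=k_++k_-\pm\int_{k_-}^{k_+}f(k^2)\,dk .
\label{cinf}
\end{equation}
If $f$ does not vanish identically in the window, then $J<k_+^2$ and the flow is subsonic far upstream.

For the barrier $V=(Q^2+\alpha^2/4)\cosh^{-2}\alpha x$, the amplitudes given in Ref.~\cite{tcp} correspond to
\begin{equation}
\tan\theta=\frac{\sinh(\pi\sqrt E/\alpha)}{\cosh(\pi Q/\alpha)}.
\label{eckart}
\end{equation}
Thermality means that $\log[(1-f)/f]=2\log\tan\theta$ is linear in $E$. Here it is strictly concave, so the spectrum is not thermal on any interval. With $\mu=Q^2$, $T=\alpha Q/\pi$ and $s=(E-\mu)/T$, its expansion at small $\alpha/Q$ is $s-Ts^2/4\mu+\dots$, so the deviation is of first order in $\alpha/Q$.

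\subsection{Thermal barrier}\label{sec:barrier}
We now reverse the problem and prescribe the angle:
\begin{equation}
\tan\theta(E)=e^{(E-\mu)/2T},\qquad\text{so that}\qquad f(E)=\frac1{1+e^{(E-\mu)/T}} .
\label{thermal}
\end{equation}
In view of Eq.~(\ref{angle}) we define
\begin{align}
\tau(k)&=\exp\Big[\frac1{2\pi i}\int_{-\infty}^\infty\frac{\log[1-f(q^2)]}{q-k-i0}\,dq\Big],\label{tau}\\
r(k)&=-i\,\mathrm{sgn}(k)\,e^{(\mu-k^2)/2T}\,\tau(k),\qquad F(s)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,r(k)\,e^{iks}.\label{r}
\end{align}
The potential is obtained from the Marchenko equation, for $s\ge0$:
\begin{equation}
B(x,s)+F(2x+s)+\int_0^\infty F(2x+s+s')B(x,s')\,ds'=0,\qquad V_{T,\mu}(x)=-2\,\partial_xB(x,0).
\label{marchenko}
\end{equation}
Since $\sup|r|=\sqrt{f(0)}<1$, the iterative solution of this equation converges geometrically for every $x$. Our first result is the following.

\medskip
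\noindent\emph{For all $T,\mu>0$, the potential $V_{T,\mu}$ is admissible and smooth, and its $n$-th derivative is $O(|x|^{-n-2})$ for every $n\ge0$. Its angle and its reflection probability are given by Eq.~(\ref{thermal}) at every $E>0$. The radiation (\ref{upstream}) is therefore exactly thermal, for every initial flow. The potential is a barrier with its top at the origin:}
\begin{equation}
|V_{T,\mu}(x)|\le V_{T,\mu}(0),\qquad 0<V_{T,\mu}(0)-\mu<\frac{4T}\pi\,e^{-\mu/2T}.
\label{height}
\end{equation}
\emph{No other admissible potential with $V(0)\ge0$ has the same reflection probability at all $E>0$.}
\medskip

The first two assertions are proved in Appendix \ref{app:inverse}. They do not follow from the characterization theorem of Ref.~\cite{dt}, because $r$ jumps at $k=0$.

To obtain Eq.~(\ref{height}) we use the trace formula (\ref{trace}). Since $\theta<\pi/2$, its integrand is bounded in modulus by its value $\pi/2-\theta$ at $x=0$. From now on we extend $\theta$ to negative energies by Eq.~(\ref{thermal}). The symmetry $\theta(2\mu-E)=\pi/2-\theta(E)$ then gives
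\begin{equation}
V_{T,\mu}(0)=\frac2\pi\int_0^\infty\Big(\frac\pi2-\theta\Big)dE=\mu+\frac2\pi\int_{-\infty}^0\theta\,dE ,
\label{top}
\end{equation}
and $0<\theta<e^{(E-\mu)/2T}$ yields the bound.

As for uniqueness, $f$ never vanishes and the angle is continuous. The angle of any admissible potential with this $f$ is thus either $\theta$ or $\pi-\theta$. The second choice gives $V(0)<0$ by Eq.~(\ref{trace}), and the first fixes $V$ through Eq.~(\ref{exprep}).

Two remarks are in order. First, $V_{T,\mu}(x)=\mu V_{T/\mu,1}(\sqrt\mu\,x)$. For $T$ of the order of $\mu$, the only length scale of the barrier is the wavelength of the particles it reflects, so it is not smooth in the sense of Ref.~\cite{tcp}. Second, the barrier has an attractive part, although it binds no state. In fact, Eq.~(\ref{exprep}) gives
\begin{equation}
w(-\delta)\sim\mathrm{const}\cdot\delta^{\nu}\quad(\delta\to0^+),\qquad \nu=\theta(0)/\pi\in(0,\tfrac14).
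\label{threshold}
\end{equation}
On the other hand, $w(-\delta)$ is the minimum of $\int_0^\infty[u'^2+(V+\delta)u^2]\,dx$ over functions with $u(0)=1$. For a nonzero $V\ge0$ this minimum would stay away from zero.

\section{Analogue Hawking radiation}
A thermal spectrum is only half of Hawking's prediction. We now compute the surface gravity from the exact profile (\ref{profile}), first for a general symmetric barrier and then for $V_{T,\mu}$.

\subsection{Symmetric barrier}
Equation (\ref{profile}) can be differentiated under the integral sign, because $\im w$ and $\im(1/w)$ are locally integrable in $E$, being spectral densities up to a constant factor. The function $N$ is even in $x$, while $(CS)'=1$ at the origin for every $E$. Hence, \emph{for every admissible potential and every initial flow,}
\begin{equation}
c'(0)=\int_{E_-}^{E_+}\sin\theta\cos\theta\,dE .
\label{sumrule}
\end{equation}
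For a single scattering state this identity expresses the constancy of the nonlocal current $\overline{\phi(-x)}\,\phi'(x)+\overline{\phi'(-x)}\,\phi(x)$ of Ref.~\cite{kalozoumis}, which at $x=0$ is the density gradient.

The integrand in Eq.~(\ref{sumrule}) is $\pm\sqrt{f(1-f)}$, and its sign can change only at zeros of $f$. By Eq.~(\ref{TH}), \emph{if $f$ has no zeros in the window and there is a horizon at the center, then}
\begin{equation}
T_H=\frac1\pi\int_{E_-}^{E_+}\sqrt{f(1-f)}\,dE .
\label{hawking}
\end{equation}
No condition on the width of the barrier is involved. At each energy in the window the outgoing particle is shared between the two sides in the state $r|1,0\rangle+\tau|0,1\rangle$, whose concurrence is $2\sqrt{f(1-f)}$. The surface gravity $\kappa=2\pi T_H$ is thus the energy integral of the concurrence across the horizon.

In a dense gas the horizon approaches the center by itself. Assume that $\theta<\pi/2$, that $\int_0^\infty\sqrt f\,dE<\infty$, and that $V'$ and $V''$ are integrable. These conditions hold for the barriers (\ref{eckart}) and (\ref{thermal}). Appendix \ref{app:dense} shows that, for $E\to\infty$ and uniformly in $x$,
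\begin{equation}
N(E,0)^2=E-V(0)+O(E^{-1/2}),\qquad \partial_xN(E,x)=O(E^{-1/2}).
\label{dense}
\end{equation}
Let $k_0=k_F\to\infty$, so that $E_-=0$ and $\sqrt J=k_++o(1)$. On bounded intervals of $x$, both $CS$ and $(CS)'$ are bounded uniformly in $E>0$. Therefore
\[
c(x)-\sqrt J\;\longrightarrow\;\int_0^\infty\sin\theta\cos\theta\;CS\,dE
\]
locally uniformly, together with its derivative. The limit has a simple zero at the origin. It follows that \emph{there is a horizon $x_H\to0$, whose Hawking temperature tends to $\pi^{-1}\int_0^\infty\sqrt{f(1-f)}\,dE$.}

For the barrier (\ref{eckart}) we have
\[
\sin\theta\cos\theta=\frac12\coth\frac{\pi Q}\alpha\,\Big[\operatorname{sech}\frac{\pi(k-Q)}\alpha-\operatorname{sech}\frac{\pi(k+Q)}\alpha\Big],
\]
and the limit is, for every $\alpha$,
\begin{equation}
T_H\to\frac{\alpha Q}\pi\coth\frac{\pi Q}\alpha .
\end{equation}
For $\alpha\ll Q$ this reduces to the value $\alpha Q/\pi$ obtained in Ref.~\cite{tcp}.

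\subsection{Thermal barrier}
For $V_{T,\mu}$ the horizon can be placed exactly at the center, at finite density, by a suitable choice of the initial velocity.

\medskip
\noindent\emph{Let $T,\mu>0$ be arbitrary. For every sufficiently large $E_+$ there is exactly one $E_-\in(0,E_+)$ for which the flow over $V_{T,\mu}$ has a horizon at $x=0$, and $E_-\to0$ as $E_+\to\infty$. This flow is subsonic far upstream and supersonic far downstream. Its radiation is exactly thermal at temperature $T$, and}
\begin{equation}
\frac{T_H}T=\frac2\pi\Big[\arctan e^{(E_+-\mu)/2T}-\arctan e^{(E_--\mu)/2T}\Big].
\label{ratio}
\end{equation}
\emph{In particular,}
\begin{equation}
0<1-\frac{T_H}T<\frac2\pi\Big[e^{-(E_+-\mu)/2T}+e^{-(\mu-E_-)/2T}\Big].
\label{deficit}
\end{equation}
\medskip

To prove this, start from $E_-=0$ and put $\vartheta=\pi/2-\theta$. By Eqs.~(\ref{dense}) and (\ref{top}), as $E_+\to\infty$,
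\[
J-c(0)^2\;\longrightarrow\;V_{T,\mu}(0)-\int_0^\infty f\,dE=\int_0^\infty\Big(\frac{2\vartheta}\pi-\sin^2\vartheta\Big)dE\equiv d .
\]
The integrand is odd under $E\to2\mu-E$, so the interval $(0,2\mu)$ does not contribute. It is positive for $E>\mu$, because $\sin^2\vartheta$ is strictly convex on $(0,\pi/4)$. Thus $d>0$, and the center is supersonic for large $E_+$.

When $E_-$ grows from $0$ to $E_+$, $J$ decreases continuously to zero and $c(0)=N(E_+,0)+N(E_-,0)$ increases. Exactly one value of $E_-$ therefore gives $c(0)^2=J$, and $c'(0)>0$ by Eq.~(\ref{sumrule}). This value satisfies $2N(E_+,0)N(E_-,0)\le d+o(1)$, so that $E_-\to0$. Equation (\ref{cinf}) then gives $c(-\infty)=k_+-\int_0^\infty f(k^2)\,dk+o(1)$, which is smaller than $\sqrt J=k_++o(1)$. Hence the flow is supersonic far downstream.

Finally, Eq.~(\ref{thermal}) implies $\sin\theta\cos\theta=2T\,d\theta/dE$. For any initial flow the sum rule thus becomes
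\begin{equation}
c'(0)=2T\,[\theta(E_+)-\theta(E_-)],
\label{slope}
\end{equation}
which gives Eq.~(\ref{ratio}). The bound (\ref{deficit}) follows from $\arctan u<u$.

By Eq.~(\ref{hawking}), the ratio (\ref{ratio}) holds for \emph{any} admissible potential with a horizon at the center and a thermal spectrum in the window. The deficit (\ref{deficit}) cannot be reduced by changing the barrier within this class. It is the contribution to Eq.~(\ref{hawking}) of the thermal tails which fall outside the window.

\section{Semiclassical analysis}\label{sec:semi}
We now examine $V_{T,\mu}$ in the regime of Refs.~\cite{giovanazzi,tcp}, where the flow is fixed and the temperature tends to zero. Fix $0\le E_-<\mu<E_+$ and $0<L<\sqrt{\mu-E_-}$, and put
\[
a=\pi T,\qquad y=ax,\qquad\Delta=E_+-\mu .
\]
We write $\epsilon$ for $e^{-\eta/T}$, where $\eta>0$ depends only on the fixed parameters and may be decreased from one estimate to the next.

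\medskip
\noindent\emph{As $T\to0$, uniformly for $|y|\le L$,}
\begin{equation}
V_{T,\mu}=\mu-y^2+O(\epsilon),\qquad c=y+\sqrt{\Delta+y^2}+O(T^2),
\label{lowT}
\end{equation}
\emph{and the second estimate can be differentiated once in $y$. For small $T$ this interval contains exactly one sonic point. It is a horizon, with $T_H=T[1+O(T^2)]$.}
\medskip

The leading term of $c$ is the known hydrodynamic profile \cite{giovanazzi,tcp}. We derive Eq.~(\ref{lowT}) by comparing $V_{T,\mu}$ with the parabola $V_0=\mu-a^2x^2$, whose quantities carry an index $0$.

\subsection{The parabolic barrier}
The solutions for $V_0$ are parabolic cylinder functions and the propagator is Gaussian \cite{barton}. For $\im z\ge0$ one has
\begin{align}
w_0(z)&=2\sqrt a\,e^{-i\pi/4}\,\frac{\Gamma(\frac34-i\zeta)}{\Gamma(\frac14-i\zeta)},\qquad\zeta=\frac{z-\mu}{4a},\label{w0}\\
G_0(z,x)&=i\int_0^\infty dt\,\Big(\frac a{2\pi i\sinh2at}\Big)^{1/2}e^{i(z-\mu)t+iax^2\tanh at}.\label{mehler}
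\end{align}
For real $z=E$, the reflection formula of the Gamma function gives $-\arg w_0=\pi/4+\arctan\tanh\pi\zeta$. This is the angle $\theta(E)$ of Eq.~(\ref{thermal}), now on the whole real axis. The two problems differ only by the negative energies, which $V_{T,\mu}$ lacks, and these are exponentially suppressed near the top. Appendix \ref{app:parabola} turns this observation into a proof of the first estimate in (\ref{lowT}) and of
\begin{equation}
c(x)=\int_{-\infty}^{\infty}\frac{C_0S_0}{2\cosh[(E-\mu)/2T]}\,dE+\int_{-\infty}^{E_+}\im G_0\,dE+O(\epsilon),
\label{compare}
\end{equation}
where the derivative of the error is also $O(\epsilon)$.

\subsection{The stationary configuration}
The first integral in Eq.~(\ref{compare}) equals $y$ exactly. The product $U=C_0S_0$ obeys $U'''=4(V_0-E)U'+2V_0'U$. Writing $U=\sum_n(-4)^n\Pi_n(E)\,x^{2n+1}/(2n+1)!$, we get
\[
\Pi_{n+1}=(E-\mu)\,\Pi_n-n^2a^2\,\Pi_{n-1},\qquad\Pi_0=1 .
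\]
This is the recurrence of the Meixner-Pollaczek polynomials which are orthogonal with weight $1/\cosh[\pi(E-\mu)/2a]$ \cite{koekoek}, and that is the weight in Eq.~(\ref{compare}). The series can be integrated term by term, since $U$ is entire in $x$ and grows at most as $e^{\mathrm{const}\sqrt{|E|}}$ for bounded complex $x$. Only $n=0$ survives, and it gives $\pi Tx=y$.

For the second integral, we write $\im G_0$ from Eq.~(\ref{mehler}) as an integral over all real $t$. We then put $s=iat$, shift the contour to $\re s=\pi/4$ and integrate over $E$:
\begin{equation}
\int_{-\infty}^{E_+}\im G_0\,dE=\frac1{2i}\int_{\re s=\pi/4}\frac{ds}s\Big(\frac a{2\pi\sin2s}\Big)^{1/2}e^{(s\Delta+y^2\tan s)/a}.
\end{equation}
Next we move the contour to $\re s=-\pi/4$. There $\re\tan s\le0$ and $|\tan s|=1$, so the contribution is $O(\epsilon)$. What remains is a loop made of the circle $|s|=a$ and the two sides of the cut $[-\pi/4,-a]$, on which $\tan s\le s$. With $s=a\sigma$, the loop gives
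\[
\frac1{4i\sqrt\pi}\int d\sigma\,\sigma^{-3/2}\,e^{(\Delta+y^2)\sigma}\,\big[1+O(a^2|\sigma|^3)\big]=\sqrt{\Delta+y^2}+O(a^2)
\]
by Hankel's formula for $1/\Gamma(3/2)$. A derivative in $y$ inserts the factor $2y\sigma[1+O(a^2|\sigma|^2)]$ and leaves the order of the error unchanged. This proves Eq.~(\ref{lowT}).

The function $y+\sqrt{\Delta+y^2}$ has a positive derivative on $[-L,L]$ and equals $\sqrt\Delta$ at $y=0$, while $J=\Delta+O(\epsilon)$. For small $T$ the equation $c^2=J$ therefore has a single solution in the interval, $y_H=O(T^2)$. By Eq.~(\ref{TH}), $T_H=T\,dc/dy|_{y_H}=T[1+O(T^2)]$.

\section{Experimental configurations}
For a barrier with $\theta<\pi/2$, the sum rule reads in ordinary units
\begin{equation}
\frac{\pi\hbar^2}m\,\rho'(0)=\int_{E_-}^{E_+}\sqrt{f(1-f)}\,dE .
\end{equation}
Its two sides are independent observables. The left side is a density gradient measured in situ. The right side involves the fermionic occupation numbers, which are revealed by a one-dimensional expansion of the gas \cite{wilson}. No detailed knowledge of the symmetric barrier is needed.

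The closed formulas above show that moderate parameters suffice. Take $\mu=10\,k_BT$, $k_0=k_F$ and $E_+=2\mu$. The barrier $V_{T,\mu}$ gives an exactly thermal spectrum, and by Eq.~(\ref{slope}) the quantity $\hbar c'(0)/\pi$ differs from $k_BT$ by a fraction smaller than $4e^{-5}/\pi<1\%$. The barrier (\ref{eckart}) with the same nominal $T$ and $\mu$ has $\alpha/Q=\pi/10$, and its occupation at $E=\mu+3k_BT$ exceeds the thermal value by about $20\%$.

\section{Conclusions}
Thermal emission from a sonic horizon in the HCB gas does not require an infinitely smooth obstacle. Each temperature and chemical potential corresponds to one admissible barrier whose spectrum is exactly thermal. For a horizon at the center of a symmetric barrier, the relation between the surface gravity and the radiation is an exact sum rule. For a thermal spectrum it reproduces Hawking's formula, up to an explicit term due to the finite energy window. This term is exponentially small when both edges of the window are many $T$ away from $\mu$, but it is not negligible when $T$ is comparable to $\mu$.

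These results rely on the hard core limit, and the sum rule also relies on the symmetry of the barrier. We have seen that an admissible barrier which is thermal down to zero energy cannot be everywhere repulsive. Whether a non-negative barrier can be exactly thermal in a window with $E_->0$ is left open.

\appendix
\section{}\label{app:time}
Here we prove the approach to the stationary state, by the usual wave operator argument for free fermions \cite{ajpp}. The initial one-body density matrix $\gamma_0$ commutes with $p^2=-\partial_x^2$. Hence $\gamma_t=\Omega_t\gamma_0\Omega_t^\dagger$, with $\Omega_t=e^{-itH}e^{itp^2}$. For integrable $V$, the operator $\Omega_t$ converges strongly to a wave operator $\Omega$. The latter maps the plane waves to the $\phi_k$, and its range is the whole continuous subspace of $H$ \cite{yafaev}. Since $H$ has no eigenvalues, $\Omega$ is unitary. Then $\Omega_t^\dagger$ also converges strongly, and $\gamma_t\to\Omega\gamma_0\Omega^\dagger$.

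The operator $A_t=(H+1)\gamma_t(H+1)$ has a norm independent of $t$. This norm is finite, because $V$ and the initial momenta are bounded. It follows that $A_t$ converges weakly. Now $\gamma_t(x,x')=\langle g_x,A_tg_{x'}\rangle$, where $g_x=(H+1)^{-1}\delta_x$ is a continuously differentiable function of $x$ with values in $L^2$. So the kernel and its first derivatives converge. This covers $\rho$, $\rho'$, $j$ and, by Wick's theorem, the density correlations.

To obtain Eqs.~(\ref{upstream}) and (\ref{cinf}), fix $\delta>0$. For $|k|\ge\delta$ the $\phi_k$ approach their asymptotic forms uniformly, and the interference terms vanish by the Riemann-Lebesgue lemma. The states with $|k|<\delta$ contribute to the density at most $2\delta^2G(-\delta^2,x)$, which tends to $\delta$ as $|x|\to\infty$. We then let $\delta\to0$.

\section{}\label{app:inverse}
We show that Eqs.~(\ref{tau})--(\ref{marchenko}) define an admissible potential $V=V_{T,\mu}$ with amplitudes $r$ and $\tau$. Let $\mathcal H^2$ be the Hardy space of the functions $\int_0^\infty u(s)e^{iks}ds$ with $u\in L^2$.

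Since $\log[1-f(q^2)]$ is an even Schwartz function, $\tau^{\pm1}-1$ are bounded elements of $\mathcal H^2$, and they are smooth on the real axis with bounded derivatives. For real $k\ne0$,
\begin{equation}
\tau(-k)=\overline{\tau(k)},\quad r(-k)=\overline{r(k)},\quad|r|^2=f=1-|\tau|^2,\quad \frac r\tau+\frac{\bar r}{\bar\tau}=0 .
\label{algebra}
\end{equation}
Thus $F$ is real and smooth. Integrating by parts $n+1$ times on each half line of $k$ gives
\begin{equation}
F^{(n)}(s)=O(|s|^{-n-1}).
\label{Fdecay}
\end{equation}

$i)$ \emph{Solvability and decay.} Let $\mathsf F_x$ be the operator on $L^2(0,\infty)$ with kernel $F(2x+s+s')$. By Plancherel's theorem it depends smoothly on $x$ in operator norm, and $\|\mathsf F_x\|\le\sqrt{f(0)}<1$. Equation (\ref{marchenko}) therefore has a unique solution $B(x,\cdot)\in L^2$, which is real and smooth in $x$. The equation itself shows that all the derivatives of $B$ in $x$ and $s$ are square integrable in $s$.

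For $x\to+\infty$, Eq.~(\ref{Fdecay}) gives $\|\partial_x^nF(2x+\cdot)\|_2=O(x^{-n-1/2})$. For $n\ge1$ it also shows that the Hilbert-Schmidt norm of $\partial_x^n\mathsf F_x$ is $O(x^{-n})$. Differentiating Eq.~(\ref{marchenko}), we get $\|\partial_x^nB\|_2=O(x^{-n-1/2})$ by induction. Setting $s=0$ in the same equation gives $\partial_x^nB(x,0)=O(x^{-n-1})$. Hence $V^{(n)}=O(x^{-n-2})$.

$ii)$ \emph{Jost solution.} The operator $\mathcal D=\partial_x^2-2\partial_x\partial_s$ annihilates $F(2x+s)$. Applying it to Eq.~(\ref{marchenko}) and integrating by parts once, we find $(1+\mathsf F_x)\mathcal DB=-V(x)F(2x+\cdot)$. By uniqueness, $\mathcal DB=VB$. It follows that, for $\im k>0$,
\[
h(k,x)=1+\int_0^\infty B(x,s)\,e^{iks}\,ds
\]
satisfies $h''+2ikh'=Vh$. Moreover $h\to1$ as $x\to+\infty$. So $e^{ikx}h$ is the Jost solution $\psi$ of $V$. Since $V$ is integrable at $+\infty$, $h$ is continuous up to real $k\ne0$.

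$iii)$ \emph{Symmetry.} After a Fourier transform, Eq.~(\ref{marchenko}) states that $h(\cdot,x)$ is the only element of $1+\mathcal H^2$ such that
\begin{equation}
h(-k,x)+r(k)\,e^{2ikx}\,h(k,x)\in1+\mathcal H^2 .
\label{hardy}
\end{equation}
Let $g(k)$ be the function in (\ref{hardy}) divided by $\tau(k)$. Then $g\in1+\mathcal H^2$, and by Eq.~(\ref{algebra})
\[
g(-k)+re^{-2ikx}g(k)=\Big(\frac1{\bar\tau}+\frac{r^2}\tau\Big)h(k,x)+\Big(\frac{\bar r}{\bar\tau}+\frac r\tau\Big)e^{-2ikx}h(-k,x)=\tau\,h(k,x).
\]
The right side belongs to $1+\mathcal H^2$. So $g$ satisfies condition (\ref{hardy}) at the point $-x$, and $g(k)=h(k,-x)$. This is the scattering relation (\ref{scatt}). Its right side solves the Schr\"odinger equation with potential $V(x)$, and its left side, which has no zeros, solves it with $V(-x)$. Hence $V$ is even, it decays in the same way at both ends, and its amplitudes are $r$ and $\tau$. Comparing Eqs.~(\ref{angle}) and (\ref{r}) gives Eq.~(\ref{thermal}).

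$iv)$ \emph{Absence of eigenvalues.} An integrable potential has no positive eigenvalues. By Eq.~(\ref{scatt}), the Wronskian of $\psi(k,x)$ and $\psi(k,-x)$ is $-2ik/\tau(k)$ for real $k\neq0$, and hence for $\im k>0$. It does not vanish, so there are no negative eigenvalues. This is enough to derive Eqs.~(\ref{exprep}) and (\ref{threshold}). Together with Eq.~(\ref{green}), they give $\delta\,G(-\delta,x)\to0$ as $\delta\to0$ for every $x$. So zero is not an eigenvalue either.

\section{}\label{app:dense}
We derive Eq.~(\ref{dense}) for an admissible $V$ with integrable $V'$ and $V''$. With $h=e^{-ikx}\psi$, the Green function is $G=i\tau\,h(k,x)h(k,-x)/2k$. Stone's formula and Cauchy's theorem give
\begin{equation}
N(E,x)=\frac12\int_{-\sqrt E}^{\sqrt E}\tau(k)\,h(k,x)\,h(k,-x)\,dk,
\label{arc}
\end{equation}
where the path is the upper semicircle. For large $|k|$, the functions $\tau$, $h$ and $1/h$ are bounded there uniformly in $x$. In the identity $h'(k,x)=-\int_x^\infty e^{2ik(x'-x)}V(x')h(k,x')\,dx'$, a first integration by parts gives $h'=O(1/k)$. A second one gives
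\[
h'=\frac{V\,h}{2ik}+O(k^{-2}).
\]
Since $V$ is even, the leading terms cancel in the $x$ derivative of the integrand of Eq.~(\ref{arc}). This derivative is thus $O(k^{-2})$, and $\partial_xN=O(E^{-1/2})$. At $x=0$ the integrand equals $-ik/w=1+V(0)/2k^2+O(k^{-3})$. Hence $N(E,0)=\sqrt E-V(0)/(2\sqrt E)+O(1/E)$, which completes the proof.

\section{}\label{app:parabola}
We compare $V=V_{T,\mu}$ with $V_0$ for $|ax|\le L$, using the method of spectral mappings \cite{yurko}. Let $Y_0$ be the matrix with rows $(C_0,S_0)$ and $(C_0',S_0')$. It has unit determinant.

$i)$ \emph{Bounds for the parabola.} For $E\le E_-$, the function $q=\sqrt{V_0-E}$ is bounded away from zero and decreases with $|x|$. For a real solution $u$ and $x>0$ we then have $(q^2u^2+u'^2)'\le2q\,(q^2u^2+u'^2)$. Moreover,
\[
2\int_0^{|x|}q\,dx'\le\frac{2(\mu-E)}{\pi T}\int_0^{L/\sqrt{\mu-E_-}}\sqrt{1-s^2}\,ds=\Big(\frac12-\eta_0\Big)\frac{\mu-E}T ,
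\]
with $\eta_0>0$ because the upper limit is smaller than one. Since $\theta<e^{(E-\mu)/2T}$, we obtain
\begin{equation}
\theta(E)\,\|Y_0\|^2\le\mathrm{const}\,(1+|E|)\,e^{-\eta_0(\mu-E)/T}\qquad(E\le E_-).
\label{tunnel}
\end{equation}
For $E\ge E_+$ the quantity $u^2+u'^2/(E-V_0)$ does not increase with $|x|$, so $\|Y_0\|^2\le\mathrm{const}\,(1+E)$.

Finally, Eq.~(\ref{mehler}) shows that $G_0$ and $\partial_x^2G_0$ are $O(a^{-1/2})$ for all real $E$. The second equality in Eq.~(\ref{local}) is algebraic and holds for the parabola as well, so $2\im G_0=\sin\theta\,(|u_{0+}|^2+|u_{0-}|^2)$. From this identity and its second derivative,
\begin{equation}
\sin\theta\,\big(|u_{0\pm}|^2+|u_{0\pm}'|^2\big)=O(a^{-1/2})\qquad(0<E<E_+).
\label{poly}
\end{equation}

$ii)$ \emph{The map between the solutions.} The imaginary part of $\log(w/w_0)$ is bounded in the upper half plane. Its boundary value is $0$ for $E>0$ and $\theta(E)$ for $E<0$, and $w/w_0\to1$ as $z\to i\infty$. Therefore
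\[
w=w_0\,e^{\lambda},\qquad\lambda(z)=\frac1\pi\int_{-\infty}^0\frac{\theta(E)}{E-z}\,dE ,
\]
and the same holds in the lower half plane by complex conjugation. With $\sigma_3=\mathrm{diag}(1,-1)$, define the row vector
\[
P(z,x)=(P_1,P_2)=(C,S)\,e^{-\lambda\sigma_3/2}\,Y_0^{-1}.
\]
By Eq.~(\ref{green}) it satisfies
\begin{equation}
u_\pm=P_1\,u_{0\pm}+P_2\,u_{0\pm}' .
\label{map}
\end{equation}
At fixed $x$ and $T$, $P$ is analytic off $(-\infty,0]$. It is $O(|z|^{-1/8})$ at the origin, and it grows at most as $e^{\mathrm{const}\sqrt{|z|}}$. Its jump across the cut is
\[
\chi(E)\equiv P(E+i0)-P(E-i0)=P(E-i0)\,D(E),\qquad D=Y_0\,e^{-i\theta\sigma_3}\,Y_0^{-1}-1 .
\]
This jump is smooth for $E<0$, decays exponentially, and belongs to $L^4(-\infty,0)$ together with its $x$ derivatives.

For both potentials, $u_\pm'/u_\pm=\mp\sqrt{-z}+o(1)$ as $z\to\infty$ along the imaginary axis, locally uniformly in $x$ \cite{atkinson}. Solving Eq.~(\ref{map}) gives $P_1=u_+u_{0-}'-u_-u_{0+}'$ and $P_2=u_-u_{0+}-u_+u_{0-}$, so $P\to(1,0)$ along that axis. Subtracting from $P$ the Cauchy integral of $\chi$ leaves an entire function of order at most $1/2$ which is bounded on a line. By the Phragm\'en-Lindel\"of theorem it is constant:
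\begin{equation}
P(z,x)=(1,0)+\frac1{2\pi i}\int_{-\infty}^0\frac{\chi(E)}{E-z}\,dE .
\label{cauchy}
\end{equation}

$iii)$ \emph{Estimates.} Equation (\ref{cauchy}) gives $\chi=[(1,0)+\mathcal C\chi]\,D$. Here $\mathcal C$ is the boundary value from below of the Cauchy integral, which is a bounded operator on $L^4$. By Eq.~(\ref{tunnel}) and the differential equation for $Y_0$, the matrix $D$ and its first two $x$ derivatives are $O(\epsilon)$ in both $L^4$ and $L^\infty$. For small $T$ it follows that $\|\partial_x^n\chi\|_4=O(\epsilon)$ for $n\le2$. H\"older's inequality in Eq.~(\ref{cauchy}) then gives
\begin{equation}
\partial_x^n\big[P(E,x)-(1,0)\big]=O(\epsilon\,E^{-1/4})\qquad(E>0,\ n\le2).
\label{small}
\end{equation}
Inserting Eq.~(\ref{map}) into the Schr\"odinger equation and collecting the coefficient of $u_{0\pm}$, we find
\[
(V-V_0)\,P_1=P_1''+2(V_0-z)\,P_2'+V_0'\,P_2 .
\]
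At $z=1$ this proves $V-V_0=O(\epsilon)$.

By Eq.~(\ref{local}), $c=\int_0^{E_+}\sin\theta\,|u_-|^2dE+\int_0^{E_-}\sin\theta\,|u_+|^2dE$. By Eqs.~(\ref{poly}), (\ref{map}) and (\ref{small}), replacing $u_\pm$ with $u_{0\pm}$ changes $c$ and $c'$ by $O(\epsilon)$. For $E\le E_-$, Stirling's formula shows that $|w_0|$ is of order $\sqrt{\mu-E}$. Equation (\ref{tunnel}) then allows us to drop the second integral and to extend the first one to $-\infty$, with the same error. Its integrand is $\im G_0+\sin\theta\cos\theta\,C_0S_0$. The integral of the last term can be extended to $+\infty$, because $\cos\theta<e^{-(E-\mu)/2T}$ and $Y_0$ is polynomially bounded for $E\ge E_+$. Since $2\sin\theta\cos\theta=1/\cosh[(E-\mu)/2T]$, this proves Eq.~(\ref{compare}).

\end{document}
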